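\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The quintic NLS on Zoll manifolds]{The quintic Schr\"odinger equation on Zoll manifolds without multilinear eigenfunction estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Herr's theorem on the equation $i\partial_tu+\Delta u=\pm|u|^4u$ on three-dimensional Zoll manifolds: it is locally well-posed in $H^s$ for all $s\geq1$, and globally well-posed if the data are small in $H^1$. The proof rests on a bound for the space-time integral of $|u|^4|\nabla w|^2$, which we derive from the linear Strichartz estimate and an integration by parts. It uses no multilinear eigenfunction estimates, no atomic spaces and no frequency decomposition of the nonlinearity.
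\end{abstract}

\maketitle

\section{Introduction and main result}\label{sect:intro}
\noindent
On a closed smooth Riemannian manifold $(M,g)$ of dimension three, with Laplace--Beltrami operator $\Delta\leq0$, we study the equation
\begin{equation}\label{eq:nls}
i\partial_tu+\Delta u=F(u):=\pm|u|^4u,\qquad u(0)=\phi\in H^s(M).
\end{equation}
Its mass and energy are
\[
\mathbf m(u)=\tfrac12\int_M|u|^2\,dx,\qquad
\mathbf e(u)=\int_M\tfrac12|\nabla u|^2\pm\tfrac16|u|^6\,dx .
\]
The energy space $H^1$ is critical for the Euclidean scaling of \eqref{eq:nls}.

We call $M$ a Zoll manifold if its geodesics are simple, closed, and share one minimal period. The round sphere is the basic example. On the sphere, Burq--G\'erard--Tzvetkov treated sub-quintic nonlinearities in \cite{BGT05}, and in \cite{BGT07} they bounded the second Picard iterate of the quintic problem. The quintic problem was then solved by Herr.

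\begin{theorem}[Herr \cite{H13}]\label{thm:main}
Suppose that $M$ is a three-dimensional Zoll manifold and $s\geq1$. Then \eqref{eq:nls} is locally well-posed in $H^s(M)$. It is globally well-posed in $H^s(M)$ for data with small $H^1(M)$-norm.
\end{theorem}

The purpose of this paper is to give a simpler proof. The precise statement is Theorem \ref{thm:tech}.

The proof in \cite{H13}, like that of Herr--Tataru--Tzvetkov \cite{HTT11} on the torus, goes through a trilinear Strichartz estimate with an off-diagonal gain. This estimate is built from the trilinear spectral cluster bounds of \cite{BGT05}, an extension of an exponential sum estimate of Bourgain to translated intervals, and almost orthogonality in time. It is carried from $U^2$ to $V^2$ by logarithmic interpolation. It is then summed over six frequencies, with the help of a localization lemma for products of eigenfunctions. Herr--Strunk \cite{HS15} showed that such a trilinear estimate suffices on any closed three-manifold. On tori there is a shorter proof by Killip--Visan \cite{KV16}, and Kwak--Kwon \cite{KK24} treat non-algebraic powers by regarding part of the nonlinearity as a potential. Both rely on Galilean invariance, which is absent here.

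We replace all of these steps by the inequality
\begin{equation}\label{eq:key-intro}
\int_0^1\!\!\int_M|u|^4|\nabla w|^2\,dx\,dt\ls\|u\|_V^4\|w\|_V^2,
\end{equation}
where $V$ is the space of $H^1$-valued functions of bounded quadratic variation along the linear flow. The nonlinear estimate follows from \eqref{eq:key-intro} by the Leibniz rule and H\"older's inequality. Thus \eqref{eq:key-intro} takes over the role which the $L^4_tL^\infty_x$ estimate plays on $\R^3$ and in exterior domains, cp.\ \cite{BSS12}.

The proof of \eqref{eq:key-intro} is a covering argument. Let $u$ and $w$ have norm one, let $P_Nu$ be the part of $u$ at frequency $N$, and let $p$ be slightly larger than $4$. By the $L^p$ Strichartz estimate, the set where $|P_Nu|>N^{1/2}/K$ lies in $O(K^p)$ boxes of duration $N^{-2}$ and radius $N^{-1}$. The integral of $|\nabla w|^2$ over these boxes is trivially $O(N^{-2}K^p)$. We improve this to $O(N^{-2}K^{p-2/3})$: the low frequencies of $w$ obey the Strichartz estimate, and the high frequencies spend little time in any one box. Since $p-\frac23<4$, the result can be summed over $K$ and $N$.

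Apart from textbook facts we quote three classical results, which are also used in \cite{H13}: the clustering of the spectrum, Sogge's linear $L^q$ bound, and Bourgain's estimate in its original form. They serve only to prove the linear Strichartz estimate, where we repeat the short argument of \cite[Lemma 3.5]{H13}.

Several other ingredients have precedents. The space $V$ and Lemma \ref{lem:transfer} come from Koch--Tataru \cite{KT05}, see also \cite{HHK09}. The closest relatives of Lemma \ref{lem:smoothing} are the bounds for eigenfunctions on small balls in \cite[Section 2.2]{PTW14} and \cite{S16}. The weak interaction of high frequencies with a concentrated profile is a step in the large data theories of Ionescu--Pausader \cite{IP12} and Pausader--Tzvetkov--Wang \cite{PTW14}, which take the local theory of \cite{HTT11,H13} as input. We prove Lemma \ref{lem:smoothing} with a Rellich--Morawetz multiplier and the Plancherel argument of Kato \cite{K66}. Playing a high-frequency gain against the Strichartz estimate is also the idea of \cite[Corollary 3.7]{H13}. The sum over $N$ is done by Hedberg's trick \cite{Hed72}. For $s>1$ we differentiate in time, as in Kato \cite{K87}, and use nonlinear interpolation, as in Tartar \cite{T72}. What we believe to be new is the covering argument, and with it the fact that the linear Strichartz estimate alone implies Theorem \ref{thm:main}.

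Section \ref{sect:not} fixes the notation and introduces $V$. In Section \ref{sect:est} we prove \eqref{eq:key-intro}, and in Section \ref{sect:main} we deduce the theorem. The Appendix contains a standard lemma on the subcritical problem.

\section{Notation and function spaces}\label{sect:not}
\noindent
We set $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$ and $Df=(f,\nabla f)$, so that $\|Df\|_{L^2}=\|f\|_{H^1}$. For real $L>0$ let $P_{\leq L}$ be the spectral projector of $\sqrt{1-\Delta}$ for the interval $[0,L]$, and let $P_{>L}=1-P_{\leq L}$. The letter $N$ always ranges over $1,2,4,\ldots$, and $P_N=P_{\leq N}-P_{\leq N/2}$. Implicit constants may depend on $(M,g)$ and on exponents.

We use the following standard inequalities, see e.g.\ \cite[Chapter 13]{Tay}. For $1<q<\infty$, $\sigma>3/q$ and $s\geq0$,
\begin{gather}
\|\nabla f\|_{L^q}\ls\|(1-\Delta)^{\frac12}f\|_{L^q},\qquad
\|f\|_{L^\infty}\ls\|(1-\Delta)^{\frac\sigma2}f\|_{L^q},\label{eq:sob}\\
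\|f\|_{L^6}\ls\|f\|_{H^1},\qquad
\|f\|_{L^\infty}\ls\|f\|_{H^1}^{3/4}\|f\|_{H^3}^{1/4},\label{eq:agmon}\\
\|f_1f_2\|_{H^s}\ls\|f_1\|_{L^\infty}\|f_2\|_{H^s}+\|f_1\|_{H^s}\|f_2\|_{L^\infty}.\label{eq:prod}
\end{gather}

After rescaling $g$, $t$ and $u$, the period of the geodesics is $2\pi$. By \cite{DG75,W77,CdV79} there are then $\alpha\in\N_0$ and $E>0$ such that
\begin{equation}\label{eq:spec}
\operatorname{spec}(-\Delta)\subset\bigcup_{n\geq1}[\mu_n^2-E,\mu_n^2+E],\qquad\mu_n=n+\alpha/4 .
\end{equation}
No other consequence of the Zoll property is needed.

Fix $r_0>0$ smaller than a third of the injectivity radius. For each $N$ choose a maximal $r_0/N$-separated subset of $M$. The balls $B$ of radius $r_0/N$ around its points cover $M$, with overlap bounded independently of $N$. Let $\cQ_N$ be the family of \emph{boxes}
\[
Q=I\times B,\qquad I=[jN^{-2},(j+1)N^{-2}],\quad j=0,\ldots,N^2-1 .
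\]
They cover $[0,1]\times M$ with bounded overlap, and $|Q|\sim N^{-5}$.

\begin{definition}\label{def:v}
For $T>0$, let $V_T$ be the Banach space of right-continuous functions $u:[0,T]\to H^1$ for which, with $v(t)=e^{-it\Delta}u(t)$,
\[
\|u\|_{V_T}=\|u(0)\|_{H^1}+\sup_{0\leq t_0<\dots<t_m\leq T}\Big(\sum_{k=1}^m\|v(t_k)-v(t_{k-1})\|_{H^1}^2\Big)^{\frac12}
\]
is finite. We write $V_T^c$ for the closed subspace of continuous functions, and $V=V_1$.
\end{definition}

Note that $\sup_t\|u(t)\|_{H^1}\leq\|u\|_{V_T}$ and $\|e^{it\Delta}\phi\|_{V_T}=\|\phi\|_{H^1}$. Continuing $u\in V_T$ beyond $T$ as a free solution does not change its norm. Hence estimates for $V$ hold for $V_T$ uniformly in $T\leq1$.

The next lemma passes from free solutions to $V$. It is a form of the embedding $V^2\subset U^3$ of \cite{KT05}.

\begin{lemma}\label{lem:transfer}
Let $\cN$ be a $[0,\infty]$-valued seminorm on the bounded right-continuous functions $[0,1]\to H^1$ which is lower semicontinuous under uniform convergence. Suppose that
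\begin{equation}\label{eq:convex}
\cN\Big(\sum_k\chi_{J_k}u_k\Big)^3\leq\sum_k\cN(u_k)^3
\end{equation}
for all partitions of $[0,1]$ into finitely many left-closed intervals $J_k$. If $\cN(e^{it\Delta}\phi)\leq A\|\phi\|_{H^1}$ for all $\phi$, then $\cN(u)\ls A\|u\|_V$ for all $u\in V$.
\end{lemma}

\begin{proof}
Let $\|u\|_V=1$ and $v=e^{-it\Delta}u$. Given $j\geq0$, put $t_0=0$ and
\[
t_{k+1}=\inf\{t\in(t_k,1]:\|v(t)-v(t_k)\|_{H^1}>2^{-j}\}
\]
as long as this set is nonempty. By right-continuity, $t_{k+1}>t_k$ and $\|v(t_{k+1})-v(t_k)\|_{H^1}\geq2^{-j}$, so the process stops after at most $4^j$ steps. Let $v_j$ be the step function which equals $v(t_k)$ from $t_k$ until the next of these times, and let $v_{-1}=0$. Then $\sup_t\|v-v_j\|_{H^1}\leq2^{-j}$. Therefore $v_j-v_{j-1}$ has $O(4^j)$ steps, with values of norm $O(2^{-j})$, and \eqref{eq:convex} gives
\[
\cN\big(e^{it\Delta}(v_j-v_{j-1})\big)\ls A\,4^{j/3}2^{-j}=A\,2^{-j/3}.
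\]
Sum over $j$ and use lower semicontinuity.
\end{proof}

The hypotheses on $\cN$ hold in particular for $\cN(u)=\|Su\|_{L^q(I;Y)}$, if $q\geq3$ and $S$ is a bounded operator from $H^1$ to a Banach space $Y$.

\section{Linear and weighted estimates}\label{sect:est}
\noindent
We quote two results, due to Bourgain \cite[Proposition 1.10 and Section 4]{B89} and to Sogge \cite{S88}, respectively.

\begin{lemma}\label{lem:quoted}
Let $4<q<\infty$.
\begin{enumerate}
\item For all $L\in\N$ and all complex numbers $b_m$,
\[
\Big\|\sum_{m=1}^Lb_me^{im^2t}\Big\|_{L^q(0,2\pi)}\ls L^{\frac12-\frac2q}\Big(\sum_{m=1}^L|b_m|^2\Big)^{\frac12}.
\]
\item On any closed three-manifold, and for all $\lambda\geq0$,
\[
\|\chi_{[\lambda,\lambda+1)}(\sqrt{-\Delta})f\|_{L^q}\ls(1+\lambda)^{1-\frac3q}\|f\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

As observed in \cite{BGT07,H13}, they combine to give the Strichartz estimate.

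\begin{lemma}\label{lem:str}
For $4<q<\infty$ and $L\geq1$,
\begin{align}
\|e^{it\Delta}P_{\leq L}\phi\|_{L^q([0,1]\times M)}&\ls L^{\frac32-\frac5q}\|\phi\|_{L^2},\label{eq:str}\\
\|\nabla P_{\leq L}w\|_{L^q([0,1]\times M)}&\ls L^{\frac32-\frac5q}\|w\|_V.\label{eq:str-v}
\end{align}
\end{lemma}

\begin{proof}
Assign each eigenvalue to one interval in \eqref{eq:spec} which contains it. Let $\pi_n$ be the projector onto the eigenspaces assigned to the $n$-th interval, and put $\widetilde\Delta=-\sum_n\mu_n^2\pi_n$. If $\phi=P_{\leq L}\phi$, then
\[
e^{it\widetilde\Delta}\phi(x)=\sum_{n\ls L}e^{-it(4n+\alpha)^2/16}\,\pi_n\phi(x).
\]
Apply Lemma \ref{lem:quoted}(1) for fixed $x$, then Minkowski's inequality, and then Lemma \ref{lem:quoted}(2). This gives
\[
\|e^{it\widetilde\Delta}\phi\|_{L^q([0,1]\times M)}
\ls L^{\frac12-\frac2q}\Big(\sum_{n\ls L}\|\pi_n\phi\|_{L^q}^2\Big)^{\frac12}
\ls L^{\frac32-\frac5q}\|\phi\|_{L^2}.
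\]
The operator $S=\Delta-\widetilde\Delta$ has norm at most $E$ on $L^2$ and commutes with $\widetilde\Delta$ and $P_{\leq L}$. So \eqref{eq:str} follows from $e^{it\Delta}\phi=\sum_j\frac{(it)^j}{j!}e^{it\widetilde\Delta}S^j\phi$. For free solutions, \eqref{eq:str-v} follows from \eqref{eq:str} and \eqref{eq:sob}. Lemma \ref{lem:transfer} gives the general case.
\end{proof}

For the rest of this section we fix $p=\frac{13}3$ and $\gamma=\frac{15}4$. All that matters is
\begin{equation}\label{eq:exp}
p>4,\qquad p-\tfrac23<\gamma<4 .
\end{equation}
Our first aim is to count the boxes on which $P_Nu$ is large.

\begin{lemma}\label{lem:sup}
For $u\in V$ put
\[
c_N(u)=N^{-\frac12}\Big(\sum_{Q\in\cQ_N}\sup_Q|P_Nu|^p\Big)^{\frac1p}.
\]
Then $\big(\sum_Nc_N(u)^\gamma\big)^{1/\gamma}\ls\|u\|_V$.
\end{lemma}

\begin{proof}
Normal coordinates and parabolic scaling identify $Q\in\cQ_N$ with a fixed cylinder in $\R^4$. Since $p>4$, the embedding $W^{1,p}\subset L^\infty$ on this cylinder yields
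\[
\sup_Q|f|^p\ls N^5\int_Q|f|^p+|N^{-1}\nabla f|^p+|N^{-2}\partial_tf|^p\,dx\,dt .
\]
Take $f=e^{it\Delta}P_N\phi$ and sum over $Q$. By Lemma \ref{lem:str},
\[
c_N(e^{it\Delta}\phi)\ls N^{-\frac12}N^{\frac5p}N^{\frac32-\frac5p}\|P_N\phi\|_{L^2}\ls\|P_N\phi\|_{H^1}.
\]
As $\gamma\geq2$, this proves the claim for free solutions.

It remains to check that Lemma \ref{lem:transfer} applies to $\cN(u)=\|c_N(u)\|_{\ell^\gamma_N}$. This seminorm is a supremum of continuous ones, hence lower semicontinuous. If $u=\sum_k\chi_{J_k}u_k$, then $\sup_Q|P_Nu|^3\leq\sum_k\sup_Q|P_Nu_k|^3$. Because $p,\gamma\geq3$, the triangle inequality in $\ell_N^{\gamma/3}\ell_Q^{p/3}$ gives \eqref{eq:convex}.
\end{proof}

Next, we show that high frequencies leave little energy in a box. This holds on every closed manifold.

\begin{lemma}\label{lem:smoothing}
Let $Q=I\times B\in\cQ_N$ and $1\leq K\leq N$. Then, for $w\in V$,
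\[
\int_Q|\nabla P_{>KN}w|^2\,dx\,dt\ls K^{-\frac23}N^{-2}\|w\|_V^2 .
\]
\end{lemma}

\begin{proof}
{\it a)} Let $f=P_{>KN}f$ be smooth, and suppose that $\|(\Delta+\omega)f\|_{L^2}\leq N^2\|f\|_{L^2}$ for some $\omega\in\R$. We claim that
\begin{equation}\label{eq:stat}
\|\nabla f\|_{L^2(B)}^2\ls K^{-1}\|f\|_{H^1}^2 .
\end{equation}
In normal coordinates $y$ at the center of $B$ put
\[
a=\zeta(y)\rho(y),\qquad\rho=(|y|^2+N^{-2})^{\frac12},
\]
where $\zeta$ is a fixed real cutoff which equals $1$ for $|y|\leq r_0$ and is supported in $|y|<2r_0$. The Euclidean Hessian of $\rho$ is at least $N^{-2}\rho^{-3}$ times the identity, and $|\partial^k\rho|\ls\rho^{1-k}$. The Riemannian Hessian of $a$ differs from the Euclidean one by $O(|\nabla a|)$. Hence, with $c,C>0$ depending only on $M$,
\[
\Hess a\geq(cN\chi_B-C)g,\quad|\nabla a|\ls1,\quad|\Delta a|\ls N,\quad|\nabla\Delta a|\ls N^2 .
\]
Let $Af=2\nabla a\cdot\nabla f+f\Delta a$. Integration by parts on $M$ gives $\Re\int f\,\overline{Af}=0$ and
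\begin{align*}
\Re\int\Delta f\;2\nabla a\cdot\nabla\bar f&=-2\int\Hess a(\nabla f,\nabla\bar f)+\int|\nabla f|^2\Delta a,\\
\Re\int\Delta f\;\bar f\Delta a&=-\int|\nabla f|^2\Delta a-\Re\int\bar f\,\nabla f\cdot\nabla\Delta a .
\end{align*}
Together, these identities show that
\[
2\int\Hess a(\nabla f,\nabla\bar f)=-\Re\int(\Delta+\omega)f\;\overline{Af}-\Re\int\bar f\,\nabla f\cdot\nabla\Delta a .
\]
Using $\|f\|_{L^2}\leq(KN)^{-1}\|f\|_{H^1}$, we obtain
\begin{align*}
N\|\nabla f\|_{L^2(B)}^2&\ls\|\nabla f\|_{L^2}^2+N^2\|f\|_{L^2}\big(\|\nabla f\|_{L^2}+N\|f\|_{L^2}\big)\\
&\ls(1+N/K)\|f\|_{H^1}^2 .
\end{align*}
This is \eqref{eq:stat}, because $K\leq N$.

{\it b)} Fix a Schwartz function $\eta$ with $|\eta|\geq1$ on $[0,1]$ and Fourier transform supported in $[-1,1]$. With $t_0=\min I$ and $\phi\in H^1$, put
\[
W(t)=\eta(N^2(t-t_0))\,e^{it\Delta}P_{>KN}\phi,\qquad f_\omega=\int_\R e^{i\omega t}W(t)\,dt .
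\]
Only eigenvalues of $-\Delta$ in $[\omega-N^2,\omega+N^2]$ contribute to $f_\omega$, so \eqref{eq:stat} applies to it. Integrating \eqref{eq:stat} in $\omega$ and using Plancherel's theorem on both sides, we find
\[
\int_I\|\nabla e^{it\Delta}P_{>KN}\phi\|_{L^2(B)}^2\,dt\ls K^{-1}\int_\R\|W(t)\|_{H^1}^2\,dt\ls K^{-1}N^{-2}\|\phi\|_{H^1}^2 .
\]

{\it c)} The integrand on the left is at most $\|\phi\|_{H^1}^2$. So the last estimate also holds with both norms cubed instead of squared. By Lemma \ref{lem:transfer},
\[
\int_I\|\nabla P_{>KN}w\|_{L^2(B)}^3\,dt\ls K^{-1}N^{-2}\|w\|_V^3 ,
\]
and H\"older's inequality on $I$ finishes the proof.
\end{proof}

For a union of many boxes, no frequency restriction is needed.

\begin{lemma}\label{lem:union}
Let $K\geq1$, and let $\Omega$ be a union of at most $K^p$ boxes from $\cQ_N$. Then, for $w\in V$,
\[
\int_\Omega|\nabla w|^2\,dx\,dt\ls N^{-2}K^{p-\frac23}\|w\|_V^2 .
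\]
\end{lemma}

\begin{proof}
Let $\|w\|_V=1$. If $K>N$, the integral is at most $1\leq N^{-2}K^2$, which suffices. If $K\leq N$, Lemma \ref{lem:smoothing} gives the desired bound for $P_{>KN}w$. For the remaining part we use H\"older's inequality and \eqref{eq:str-v}:
\[
\int_\Omega|\nabla P_{\leq KN}w|^2\,dx\,dt\ls(K^pN^{-5})^{1-\frac2p}(KN)^{3-\frac{10}p}=N^{-2}K^{p+1-\frac{10}p}.
\]
Finally, $1-\frac{10}p\leq-\frac23$ since $p\leq6$.
\end{proof}

We can now prove \eqref{eq:key-intro}.

\begin{prop}\label{prop:key}
For all $u,w\in V$,
\[
\int_0^1\!\!\int_M|u|^4|Dw|^2\,dx\,dt\ls\|u\|_V^4\|w\|_V^2 .
\]
\end{prop}

\begin{proof}
The term $|u|^4|w|^2$ is controlled by $H^1\subset L^6$, so we consider $|u|^4|\nabla w|^2$. Let $\|u\|_V=\|w\|_V=1$ and $c_N=c_N(u)$. By definition of $c_N$ and Lemma \ref{lem:sup}, we have $|P_Nu|\leq c_NN^{1/2}\ls N^{1/2}$ everywhere.

{\it a)} For $K=2,4,8,\ldots$ the set
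\[
\{c_NN^{\frac12}/K<|P_Nu|\leq2c_NN^{\frac12}/K\}\subset[0,1]\times M
\]
meets at most $K^p$ boxes of $\cQ_N$, again by definition of $c_N$. These sets exhaust $\{P_Nu\neq0\}$. Lemma \ref{lem:union} and \eqref{eq:exp} therefore give
\begin{equation}\label{eq:dyadic}
\int_0^1\!\!\int_M|P_Nu|^\gamma|\nabla w|^2\,dx\,dt\ls c_N^\gamma N^{\frac\gamma2-2}\sum_KK^{p-\frac23-\gamma}\ls c_N^\gamma N^{\frac\gamma2-2}.
\end{equation}

{\it b)} Define the function $G=\sum_NN^{2-\gamma/2}|P_Nu|^\gamma$. At each point we have both $|P_Nu|\ls N^{1/2}$ and $|P_Nu|\leq N^{1/2-2/\gamma}G^{1/\gamma}$. Since $\gamma<4$, it follows that almost everywhere
\[
|u|\leq\sum_N|P_Nu|\ls\sum_{N\leq G^{1/2}}N^{\frac12}+G^{\frac1\gamma}\sum_{N>G^{1/2}}N^{\frac12-\frac2\gamma}\ls G^{\frac14}.
\]
Thus $|u|^4\ls G$. By \eqref{eq:dyadic} and Lemma \ref{lem:sup}, the integral of $G|\nabla w|^2$ is $\ls\sum_Nc_N^\gamma\ls1$.
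\end{proof}

\section{The main result}\label{sect:main}
\noindent
By a solution of \eqref{eq:nls} on $[0,T]$ we mean a function $u\in C([0,T];H^1)$ with
\begin{equation}\label{eq:int}
u(t)=e^{it\Delta}\phi-i\,\cI(F(u))(t),\qquad\cI(f)(t)=\int_0^te^{i(t-t')\Delta}f(t')\,dt' .
\end{equation}
The integral is taken in $H^{-1}$, which contains $L^{6/5}$. Negative times are covered by the symmetry $u(t)\mapsto\overline{u(-t)}$. Let $B_\eps(\phi_*)$ be the $\eps$-ball around $\phi_*$ in $H^1$. The following is the precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:tech}
Let $M$ be a closed three-manifold which satisfies \eqref{eq:spec}.
\begin{enumerate}
\item {\it (Local well-posedness)} Given $\phi_*\in H^1$, there are $\eps,T>0$ with the following properties.
\begin{enumerate}
\item For each $\phi\in B_\eps(\phi_*)$ there is exactly one solution $u=\Phi(\phi)$ in $V^c_T$. It conserves $\mathbf m$ and $\mathbf e$, and $\Phi:B_\eps(\phi_*)\to V_T^c$ is Lipschitz.
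\item For every $s>1$, the map $\phi\mapsto(u,F(u))$ sends $B_\eps(\phi_*)\cap H^s$ into $C([0,T];H^s)\times L^1([0,T];H^s)$. It is Lipschitz on $H^s$-bounded subsets.
\end{enumerate}
\item {\it (Global well-posedness for small data)} For $\phi_*=0$ there is an $\eps>0$ such that {\rm(a)} and {\rm(b)} hold for every $T>0$.
\end{enumerate}
\end{theorem}

For $T\leq1$ we define
\[
\|u\|_{Z_T}=\sup_{\|w\|_{V_T}\leq1}\Big(\int_0^T\!\!\int_M|u|^4|Dw|^2\,dx\,dt\Big)^{\frac14}.
\]
As a supremum of weighted $L^4$-norms, this satisfies the triangle inequality. Moreover,
\begin{equation}\label{eq:z}
\|u\|_{Z_T}\ls\|u\|_{V_T},\qquad\|u\|_{Z_T}\leq T^{\frac14}\|u\|_{L^\infty([0,T]\times M)}.
\end{equation}
The first bound is Proposition \ref{prop:key}, and the second is trivial.

\begin{prop}\label{prop:nonlin}
Let $T\leq1$ and $u_1,\ldots,u_5\in V_T^c$. Let $f$ be the product of the $u_j$, some of which may be conjugated. Then $\cI(f)\in V_T^c$ and
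\[
\|\cI(f)\|_{V_T}\ls\Lambda:=\sum_{k=1}^5\|u_k\|_{V_T}\prod_{j\neq k}\|u_j\|_{Z_T}.
\]
\end{prop}

\begin{proof}
Put $h=\sum_k|Du_k|\prod_{j\neq k}|u_j|$. For $w\in V_T$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\iint h|Dw|\leq\sum_k\prod_{j\neq k}\Big(\iint|u_j|^4|Du_k|^2\Big)^{\frac18}\Big(\iint|u_j|^4|Dw|^2\Big)^{\frac18}\leq\Lambda\|w\|_{V_T},
\end{equation}
where the integrals are over $[0,T]\times M$. The choice $w=1$ shows that $h(t)\in L^1(M)$ for almost every $t$. For such $t$, the Leibniz rule along almost every coordinate line shows that $f(t)\in W^{1,1}(M)$ and $|Df|\leq h$.

Let $y(t)=e^{-it\Delta}\cI(f)(t)$, a continuous function with values in $H^{-1}$. Take $0\leq t_0<\dots<t_m\leq T$ and finite sums of eigenfunctions $\psi_k$ with $\sum_k\|\psi_k\|_{H^1}^2\leq1$. The function $w=\sum_k\chi_{[t_{k-1},t_k)}e^{it\Delta}\psi_k$ has $\|w\|_{V_T}\leq3$, because each $\psi_k$ enters at most two nonzero increments of a given partition. Hence
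\[
\Big|\sum_k\big\langle y(t_k)-y(t_{k-1}),(1-\Delta)\psi_k\big\rangle\Big|=\Big|\iint Df\cdot\overline{Dw}\Big|\leq3\Lambda .
\]
Taking the supremum over the $\psi_k$, we see that $y$ takes values in $H^1$ and that $\sum_k\|y(t_k)-y(t_{k-1})\|_{H^1}^2\leq9\Lambda^2$. A function of bounded quadratic variation has one-sided limits in $H^1$. These equal its values, since $y$ is continuous in $H^{-1}$. So $\cI(f)\in V_T^c$.
\end{proof}

For $s>1$ we also need the usual subcritical local theory, whose proof is recalled in Appendix \ref{sect:app}.

\begin{lemma}\label{lem:sub}
Let $s>1$ and $A>0$. There is $\tau>0$ such that every $\phi$ with $\|\phi\|_{H^s}\leq A$ has a solution $u\in C([0,\tau];H^s)$ with $F(u)\in L^1([0,\tau];H^s)$. In these norms, $u$ and $F(u)$ are Lipschitz functions of $\phi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
{\it a) Existence.} Put $R=\|\phi_*\|_{H^1}+4$, and choose $\delta\in(0,1)$ such that $R\delta^3$ is smaller than a constant depending only on $M$. Choose $N_0$ such that $\psi=P_{\leq N_0}\phi_*$ satisfies $\|\phi_*-\psi\|_{H^1}\leq\delta$. Let $\ell=e^{it\Delta}\psi$, and choose $T\in(0,1]$ with $T^{1/4}\|\ell\|_{L^\infty(\R\times M)}\leq\delta$. We work with the sets
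\[
\mathcal D=\{\phi:\|\phi-\psi\|_{H^1}\leq2\delta\},\qquad
\mathcal B=\{u\in V_T^c:\|u-\ell\|_{V_T}\leq4\delta\}.
\]
With $\eps=\delta$ we have $B_\eps(\phi_*)\subset\mathcal D$.

By \eqref{eq:z}, each $u\in\mathcal B$ satisfies $\|u\|_{V_T}\leq R$ and $\|u\|_{Z_T}\ls\delta$. For $u,u'\in\mathcal B$, Proposition \ref{prop:nonlin} and \eqref{eq:z} yield
\begin{equation}\label{eq:contr}
\|\cI(F(u))\|_{V_T}\ls R\delta^4,\qquad\|\cI(F(u)-F(u'))\|_{V_T}\ls R\delta^3\|u-u'\|_{V_T}.
\end{equation}
So for $\phi\in\mathcal D$ the right-hand side of \eqref{eq:int} maps $\mathcal B$ to itself and contracts by the factor $\frac12$. Its fixed point $u=\Phi(\phi)$ satisfies
\begin{equation}\label{eq:lip}
\|\Phi(\phi)-\Phi(\phi')\|_{V_T}\leq2\|\phi-\phi'\|_{H^1}.
\end{equation}
For $0<\theta<T$, the translate $u(\cdot+\theta)$ is a solution on $[0,T-\theta]$. Its $V_{T-\theta}$-norm is at most $2R$. Splitting it into the translates of $\ell$ and of $u-\ell$ shows that its $Z_{T-\theta}$-norm is $\ls\delta$. Thus the second bound in \eqref{eq:contr} applies to $u$ and its translate, and gives
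\begin{equation}\label{eq:shift}
\|u(t+\theta)-u(t)\|_{H^1}\leq2\|u(\theta)-u(0)\|_{H^1},\qquad0\leq t\leq T-\theta .
\end{equation}

{\it b) Uniqueness.} If $u\in V_T^c$, then $\|u-e^{it\Delta}u(0)\|_{V_\tau}\to0$ as $\tau\to0$. Otherwise there is $\beta>0$ such that every interval $[0,\tau]$ contains a partition on which the squared increments of $e^{-it\Delta}u$ add up to more than $\beta$. By continuity, its first point can be taken positive. This produces infinitely many such partitions in disjoint intervals, which contradicts $u\in V_T$.

Now let two solutions in $V_T^c$ have the same datum $\phi$, and carry out a) with $\phi_*=\phi$. On a short interval both solutions lie in $\mathcal B$, so they agree there. Restarting at the last time up to which they agree proves uniqueness.

{\it c) Higher regularity.} The solutions of Lemma \ref{lem:sub} belong to $V^c_\tau$, since $F(u)\in L^1H^1$. By b) they agree with $\Phi(\phi)$. It therefore suffices to prove an a priori bound: if $\phi\in\mathcal D$ and $u=\Phi(\phi)\in C([0,T'];H^s)$ for some $T'\leq T$, then $\sup_{t\leq T'}\|u(t)\|_{H^s}$ is bounded in terms of $s$, $\phi_*$ and a bound for $\|\phi\|_{H^s}$. Indeed, finitely many applications of Lemma \ref{lem:sub} then give assertion (b) on all of $\mathcal D$. Below, $C_*$ denotes constants which depend on $s$ and on the choices in a), but not on $\phi$ or $T'$.

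{\it Case $s=3$.} Here $u\in C^1([0,T'];H^1)$, and \eqref{eq:shift} implies
\[
\|\partial_tu(t)\|_{H^1}\leq2\|\partial_tu(0)\|_{H^1}.
\]
Applying \eqref{eq:agmon} to $u-\ell$, we get $\|u(t)\|_{L^\infty}^4\leq C\delta^3\|u(t)\|_{H^3}+C_*$. As $R\delta^3$ is small,
\[
\|F(u(t))\|_{H^1}\leq5R\|u(t)\|_{L^\infty}^4\leq\tfrac12\|u(t)\|_{H^3}+C_* .
\]
The equation $(1-\Delta)u=u+i\partial_tu-F(u)$ now gives
\[
\|u(t)\|_{H^3}\leq2\|\partial_tu(t)\|_{H^1}+C_*,\qquad\|\partial_tu(0)\|_{H^1}\leq\tfrac32\|\phi\|_{H^3}+C_* .
\]
Altogether,
\begin{equation}\label{eq:h3}
\|u(t)\|_{H^3}\leq6\|\phi\|_{H^3}+C_* .
\end{equation}
In particular, (b) holds for $s=3$, and \eqref{eq:h3} is valid on all of $[0,T]$.

{\it Case $s>3$.} By \eqref{eq:h3}, $u$ is bounded on $[0,T]\times M$. By \eqref{eq:prod}, $\|F(u)\|_{H^s}\ls\|u\|_{L^\infty}^4\|u\|_{H^s}$, and Gronwall's lemma gives the bound.

{\it Case $1<s<3$.} For $N\geq N_0$ we have $P_{\leq N}\phi\in\mathcal D\cap H^3$. Put $u^N=\Phi(P_{\leq N}\phi)$. By \eqref{eq:lip} and \eqref{eq:h3},
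\begin{align*}
\|P_Nu(t)\|_{H^s}&\ls N^{s-1}\|u(t)-u^N(t)\|_{H^1}+N^{s-3}\|u^N(t)\|_{H^3}\\
&\ls N^{s-1}\|P_{>N}\phi\|_{H^1}+N^{s-3}\|P_{\leq N}\phi\|_{H^3}+C_*N^{s-3}\\
&\ls\sum_{L\text{ dyadic}}\min\Big\{\Big(\frac NL\Big)^{s-1},\Big(\frac LN\Big)^{3-s}\Big\}\|P_L\phi\|_{H^s}+C_*N^{s-3}.
\end{align*}
The frequencies below $N_0$ contribute at most $C_*$. Young's inequality in $\ell^2$ gives $\|u(t)\|_{H^s}\ls\|\phi\|_{H^s}+C_*$.

{\it d) Conservation laws.} If $\phi\in\mathcal D\cap H^3$, then $u\in CH^3\cap C^1H^1$, and differentiation shows that $\mathbf m(u(t))$ and $\mathbf e(u(t))$ are constant. Both functionals are continuous on $H^1$, so \eqref{eq:lip} extends this to all $\phi\in\mathcal D$. This completes the proof of (1).

{\it e) Small data.} For $\phi_*=0$ we have $\psi=0$ and may take $T=1$. Choose $\delta$ so small that also
\[
\tfrac14\|f\|_{H^1}^2\leq\mathbf m(f)+\mathbf e(f)\leq\|f\|_{H^1}^2\qquad\text{whenever }\|f\|_{H^1}\leq4\delta .
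\]
Let $\|\phi\|_{H^1}\leq\delta$. On $[0,1]$ we have $\|u(t)\|_{H^1}\leq4\delta$, and conservation improves this to $\|u(t)\|_{H^1}\leq2\delta$. So $u(1)\in\mathcal D$, with the same mass and energy as $\phi$. By induction $u(k)\in\mathcal D$ for all $k\in\N$. Applying (1) on each interval $[k,k+1]$ proves (2).
\end{proof}

\begin{remark}\label{rmk:xs}
In \cite[Theorem 4.1]{H13} the result is phrased in terms of the dyadic $U^2$-based spaces $X^s$. That formulation follows from ours. Let $Y^s\supset X^s$ be the corresponding $V^2$-based spaces. Square summation over frequencies gives $\|w\|_{V_T}\ls\|w\|_{Y^1}$, so our uniqueness class contains the one in \cite{H13}. The duality of $U^2$ and $V^2$ \cite{HHK09,HTT11} bounds $\|\cI(f)\|_{X^1}$ by the supremum of $|\iint Df\cdot\overline{Dw}|$ over $w$ with bounded spectrum and $\|w\|_{Y^1}\ls1$. By \eqref{eq:holder}, Proposition \ref{prop:nonlin} thus holds with $X^1$ on the left, and $\Phi$ is Lipschitz into $X^1$. For $s>1$ one uses $\|\cI(f)\|_{X^s}\ls\|f\|_{L^1H^s}$ and assertion (b). The Lipschitz constant then depends on an $H^s$-bound for the data, as does the one provided by \cite[Proposition 4.2]{H13}.
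\end{remark}

\begin{remark}\label{rmk:general}
The assumption \eqref{eq:spec} was used only to prove \eqref{eq:str}. Theorem \ref{thm:tech} therefore holds on every closed three-manifold on which \eqref{eq:str} is valid for all $4<q<\infty$. By \cite{KV16} this includes the rectangular flat tori, so the same proof covers those as well.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:sub}}\label{sect:app}
\noindent
The argument is the standard one, cp.\ \cite{BGT04}. Since $s>1$, we can choose $q>4$ and $\sigma>3/q$ with $\sigma+\frac32-\frac5q<s$. By \eqref{eq:sob} and \eqref{eq:str},
\[
\|e^{it\Delta}P_N\phi\|_{L^q([0,1];L^\infty)}\ls N^{\sigma+\frac32-\frac5q-s}\|\phi\|_{H^s},
\]
which is summable in $N$. For $\tau\leq1$ let $\mathcal S=C([0,\tau];H^s)\cap L^q([0,\tau];L^\infty)$. Minkowski's inequality gives
\[
\|e^{it\Delta}\phi-i\,\cI(f)\|_{\mathcal S}\ls\|\phi\|_{H^s}+\|f\|_{L^1([0,\tau];H^s)}.
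\]
By \eqref{eq:prod} and H\"older's inequality in time,
\[
\|F(u)-F(u')\|_{L^1([0,\tau];H^s)}\ls\tau^{1-\frac4q}\big(\|u\|_{\mathcal S}+\|u'\|_{\mathcal S}\big)^4\|u-u'\|_{\mathcal S}.
\]
If $\tau^{1-4/q}A^4$ is small, the right-hand side of \eqref{eq:int} is therefore a contraction on a ball of radius $CA$ in $\mathcal S$. The same two estimates give the Lipschitz dependence of $u$ and $F(u)$ on $\phi$. \qed

\end{document}
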